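\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\spl}{\mathfrak{sl}_2(\C)}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\out}{\mathfrak{out}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CR}{C_{\mathcal R}}
\newcommand{\CI}{C_{\mathcal I}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title{The Poisson linearization problem for $\spl$\\[1ex]
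\Large A proof by rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\u{a}rcu\c{t} and Zeiser proved that a smooth Poisson structure is linearizable
around every zero with isotropy Lie algebra $\spl\simeq\mathfrak{so}(3,1)$. We give
a short proof, which uses neither Poisson cohomology nor the Nash--Moser method.

First we linearize all brackets with $\su$, using the inverse function theorem in a
Banach space. The remaining brackets are then encoded by a non-vanishing vector
field on $\R^3$, and one application of the preparation theorem linearizes them. The
same vector field also yields a short calculation of the Poisson cohomology of $\spl$.
\end{abstract}

\section*{Introduction}

A Poisson structure on a manifold $M$ is a bivector field $\pi$ whose bracket
$\{F,G\}=\pi(\dif F,\dif G)$ obeys the Jacobi identity. Weinstein's splitting theorem
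\cite{Wei83} reduces the local study of such structures to the points where they
vanish. Throughout, smooth means $C^\infty$.

\heading{The question of linearization}

At a zero $m$ of $\pi$, the rule $[\dif_mF,\dif_mG]=\dif_m\{F,G\}$ turns $\g=T_m^*M$
into a Lie algebra, the \textbf{isotropy Lie algebra}. Its dual carries the linear
Poisson structure $\pi_{\g}$, with $\{\xi,\eta\}=[\xi,\eta]$ for $\xi,\eta\in\g$. One
calls $\pi$ \textbf{linearizable} at $m$ if its germ is isomorphic to the germ of
$\pi_{\g}$ at $0$. One calls $\g$ \textbf{Poisson non-degenerate} if this holds at
every zero, of every Poisson structure, whose isotropy Lie algebra is isomorphic
to $\g$.

For semisimple $\g$, the known results are organized by the real rank.
\begin{itemize}
\item In rank zero, $\g$ is non-degenerate. This is Conn's theorem \cite{Con85},
which Crainic and Fernandes reproved geometrically \cite{CF11}.
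\item In rank at least two, $\g$ is degenerate \cite{Wei87}.
\item In rank one, $\g$ is degenerate if the compact part of its Iwasawa
decomposition is not semisimple \cite[Theorem 4.3.2]{DZ05}.
\end{itemize}
Dufour and Zung conjectured non-degeneracy in the remaining cases. The smallest of
these was settled in \cite{MZ1,MZ2}:

\begin{theorem}[M\u{a}rcu\c{t}--Zeiser]\label{thm:main}
The real Lie algebra $\spl$ is Poisson non-degenerate.
\end{theorem}

Their argument constructs homotopy operators for the Poisson complex of multivector
fields flat at the origin, estimates them in weighted norms, and feeds them into a
Nash--Moser scheme designed for flat functions. We give a different proof, in two
parts:
\begin{enumerate}
\item[I.] Linearize the brackets with the subalgebra $\su$ (Section \ref{sec:levi}).
\item[II.] Linearize the other three brackets, by a calculation with the invariants
of two vectors in $\R^3$ (Section \ref{sec:rest}).
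\end{enumerate}
The first part is an instance of the smooth Levi decomposition:

\begin{theorem}[Monnier--Zung \cite{MoZ04}]\label{thm:levi}
Let $\pi$ be a Poisson structure near $0\in\g^*$ that vanishes at $0$ and has linear
part $\pi_{\g}$. Let $\kk\subset\g$ be a semisimple subalgebra of compact type. After
a change of coordinates tangent to the identity at $0$, we have
\[\{\xi,\eta\}=[\xi,\eta]\qquad\text{for all }\xi\in\kk,\ \eta\in\g.\]
\end{theorem}

The proof in \cite{MoZ04} is also a Nash--Moser argument, and \cite{CF11} asks for a
geometric one. We therefore do not quote Theorem \ref{thm:levi}, but prove it with the
ordinary inverse function theorem. The point is to take as unknown a map defined on
the compact group itself, so that the non-linear terms contain no derivatives. For
$\kk=\g$ this also reproves Conn's theorem.

Apart from calculus, the proof of Theorem \ref{thm:main} uses Hodge theory and
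Sobolev spaces on $S^3$, the Poisson version of Moser's argument, and two classical
theorems on smooth functions, which are stated in Appendix \ref{app}.

\heading{Poisson cohomology}

The paper \cite{MZ1} also determines the Poisson cohomology of $\spl$. Our proof of
Theorem \ref{thm:main} does not need it, but the formulas of Section \ref{sec:rest}
give it in all degrees with little further work. This is Theorem \ref{thm:coh} in
Section \ref{sec:coh}. We do not reprove the weighted estimates of \cite{MZ1} for
homotopy operators, since they serve as input for the iteration that we avoid.

\heading{Earlier work used here}

Monnier and Zung \cite{MoZ04} already proposed their theorem as a main step towards
real rank one, and Dufour and Zung used a Levi decomposition as the first step for
$\mathfrak{aff}(n)$ \cite{DZ02}. Rotation-invariant brackets like those of Section
\ref{sec:rest} occur in their treatment of the Euclidean algebra $\mathfrak e(3)$; see
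\cite{DZ05}. The locus $\Delta=0$ below is the ``cohomological skeleton'' of
\cite{MZ1}.

The equations of Subsection \ref{sub:eq} are those of the Poisson sigma model, and
describe Lie algebroid morphisms \cite{BKS05}. We solve them by Kuranishi's method
\cite{Kur65}. Subsection \ref{sub:moment} combines averaging with a gauge
transformation, in the spirit of \cite{VV14}, and Section \ref{sec:coh} uses the
filtration of Hochschild and Serre \cite{HS53}. To our knowledge, what is new is the
resulting proof of Theorem \ref{thm:levi} and the arguments with the vector field $V$
in Sections \ref{sec:rest} and \ref{sec:coh}.

\section{Linearizing the compact part}\label{sec:levi}

This section proves Theorem \ref{thm:levi}. In Subsection \ref{sub:set} we state a
weaker version, with 1-forms in place of Hamiltonian functions. We express it as a
system of equations in Subsection \ref{sub:eq}, solve the system in Subsection
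\ref{sub:solve}, and pass from 1-forms to functions in Subsection \ref{sub:moment}.

\subsection{The statement for 1-forms}\label{sub:set}

We write $\pi^\sharp\alpha=\pi(\alpha,\cdot)$. All changes of coordinates fix $0$ and
are tangent to the identity there, so they preserve the linear part of $\pi$.

Let $K$ be the simply connected group of $\kk$. It is compact, and
$H^1(K,\R)=H^2(K,\R)=0$. For Theorem \ref{thm:main} only $K=SU(2)\simeq S^3$ is
needed. The group acts on $\g^*$ from the right by
\[r_k(v)=v\cdot k:=v\circ\Ad_k,\]
and balls in $\g^*$ refer to an invariant inner product. The generators $X_\xi$,
$\xi\in\kk$, of this action satisfy $[X_\xi,X_\eta]=X_{[\xi,\eta]}$. On linear functions
$\eta\in\g$ they act by $X_\xi(\eta)=[\xi,\eta]$.

\begin{proposition}\label{prop:forms}
After a change of coordinates, there are 1-forms $\alpha_\xi$ on a ball around $0$,
depending linearly on $\xi\in\kk$, such that
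\begin{equation}\label{eq:forms}
\alpha_\xi(0)=\xi,\qquad \pi^\sharp\alpha_\xi=X_\xi,\qquad
\alpha_{[\xi,\eta]}=\Lie_{X_\xi}\alpha_\eta-i_{X_\eta}\dif\alpha_\xi .
\end{equation}
\end{proposition}

\subsection{The equations and their Bianchi identities}\label{sub:eq}

Choose linear coordinates $v_i$ on $\g^*$. Put $\pi_{ij}=\{v_i,v_j\}$ and
$\partial^l=\partial/\partial v_l$, so that $C_{ij}^l=\partial^l\pi_{ij}(0)$ are the
structure constants of $\g$. Repeated indices are summed. To a map $u:K\to\g^*$ with
values near $0$ and a form $A\in\Omega^1(K,\g)$ we associate
\[
R_j:=\dif u_j-\pi_{ij}(u)A^i,\qquad
S^l:=\dif A^l+\tfrac12\partial^l\pi_{ij}(u)\,A^i\wedge A^j .
\]
The system $R=S=0$ says that $(u,A)$ is a Lie algebroid morphism from $TK$ to the
cotangent algebroid of $\pi$. One solution is $(0,\theta)$, where
$\theta\in\Omega^1(K,\kk)$ is the left-invariant Maurer--Cartan form.

\begin{lemma}\label{lem:bianchi}
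Every smooth pair $(u,A)$ satisfies
\begin{align*}
\dif R_j&=\partial^l\pi_{ij}(u)\,A^i\wedge R_l-\pi_{lj}(u)\,S^l,\\
\dif S^l&=-\partial^l\pi_{ij}(u)\,A^i\wedge S^j
+\tfrac12\partial^l\partial^r\pi_{ij}(u)\,A^i\wedge A^j\wedge R_r .
\end{align*}
\end{lemma}

\begin{proof}
Differentiate $R$ and $S$, and then use their definitions to eliminate $\dif u$ and
$\dif A$. The terms containing $R$ or $S$ are the ones displayed. The other terms add
up to, respectively,
\[-\tfrac12J_{mij}(u)\,A^m\wedge A^i\qquad\text{and}\qquad
\tfrac16\partial^lJ_{mij}(u)\,A^m\wedge A^i\wedge A^j,\]
where $J_{mij}$ is the cyclic sum of $\pi_{mr}\partial^r\pi_{ij}$ over $m,i,j$. The
Jacobi identity is $J=0$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:forms}}\label{sub:solve}

\step{Step 1} The linear part. On forms on $K$ with values in $\g^*$ and in $\g$,
respectively, define
\[(\nabla\omega)_j=\dif\omega_j-C^l_{ij}\theta^i\wedge\omega_l,\qquad
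(\nabla\omega)^l=\dif\omega^l+C^l_{ij}\theta^i\wedge\omega^j .\]
The substitutions $\omega\mapsto\omega\circ\Ad_k^{-1}$ and $\omega\mapsto\Ad_k\omega$
turn $\nabla$ into $\dif$. Hence $\nabla^2=0$, the cohomology of $\nabla$ vanishes in
degrees 1 and 2, and the functions $\sigma_v(k):=v\cdot k$ satisfy $\nabla\sigma_v=0$.
Take a left-invariant metric on $K$, and let $h$ be $\nabla^*$ composed with the Green
operator. By Hodge theory, $h$ is bounded on each Sobolev space, commutes with left
translations, and satisfies
\begin{equation}\label{eq:hodge}
\nabla h+h\nabla=\id\qquad\text{in degrees 1 and 2.}
\end{equation}
Writing $A=\theta+\psi$, we have $R=\nabla u-M$ and $S=\nabla\psi+N$, where
\begin{align*}
M_j&=\pi_{ij}(u)A^i-C_{ij}^l\theta^iu_l,\\
N^l&=\tfrac12\big(\partial^l\pi_{ij}(u)-C^l_{ij}\big)A^i\wedge A^j
+\tfrac12C^l_{ij}\psi^i\wedge\psi^j .
\end{align*}
These terms involve no derivatives of $u$ or $\psi$.

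\step{Step 2} An auxiliary system. For small $v\in\g^*$, we solve
\begin{equation}\label{eq:aux}
u-hM(u,\psi)=\sigma_v,\qquad \psi+hN(u,\psi)=0 .
\end{equation}
We work in the Sobolev space $W^{s,2}$ of pairs $(u,\psi)$, with an integer
$s>\frac12\dim K$ and a norm invariant under left translations. For such $s$,
$W^{s,2}\subset C^0$, and products and compositions with smooth functions are smooth
maps of $W^{s,2}$. So the left side of \eqref{eq:aux} is a smooth map near $0$, and it
fixes $0$. At $0$, the differential of $M$ and the $\psi$-derivative of $N$ vanish.
Thus the differential of this map is
\[(u,\psi)\mapsto\big(u,\ \psi+h\,\partial_uN(0)u\big),\]
which is invertible. The inverse function theorem gives a solution $(u_v,\psi_v)$,
smooth in $v$ and unique in a fixed small ball. Moreover $(u_0,\psi_0)=0$, and the
differential of $v\mapsto u_v$ at $0$ is $v\mapsto\sigma_v$.

Put $A_v=\theta+\psi_v$, and evaluate at the unit $e\in K$:
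\[\Phi(v):=u_v(e),\qquad a_\xi(v):=A_v(\xi)|_e\quad(\xi\in\kk).\]
These maps are smooth on a ball, with $\Phi(0)=0$, $\dif_0\Phi=\id$ and
$a_\xi(0)=\xi$. Pullback along left translation by $k$ commutes with $M$, $N$ and $h$,
and sends $\sigma_v$ to $\sigma_{v\cdot k}$. Viewing $\xi$ as a left-invariant vector
field, we obtain from uniqueness that
\begin{equation}\label{eq:equiv}
u_v(k)=\Phi(v\cdot k),\qquad A_v(\xi)|_k=a_\xi(v\cdot k).
\end{equation}
In particular, $u_v$ and $A_v$ are smooth on $K$.

\step{Step 3} The pair $(u_v,A_v)$ solves $R=S=0$. By \eqref{eq:aux} and
\eqref{eq:hodge},
\[R=\nabla hM-M=-h\nabla M=h\nabla R,\qquad S=N-\nabla hN=h\nabla N=h\nabla S .\]
Let $\epsilon=\sup|u_v|+\sup|\psi_v|$. The coefficients $\pi_{lj}(u)$ and
$\partial^l\pi_{ij}(u)A^i-C_{ij}^l\theta^i$ are $O(\epsilon)$. So Lemma
\ref{lem:bianchi} and the boundedness of $h$ give, in $L^2$-norms and with $\kappa$
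independent of $v$,
\[\|R\|\le\kappa\epsilon\big(\|R\|+\|S\|\big),\qquad
\|S\|\le\kappa\epsilon\|S\|+\kappa\|R\| .\]
For small $v$, the second inequality gives $\|S\|\le2\kappa\|R\|$, and then the first
forces $R=0$. Hence also $S=0$.

\step{Step 4} The 1-forms. By \eqref{eq:equiv}, the equations $R=S=0$ at $e$ read
\[X_\xi\Phi_j=\pi_{ij}(\Phi)a_\xi^i,\qquad
a^l_{[\xi,\eta]}=X_\xi a_\eta^l-X_\eta a_\xi^l+\partial^l\pi_{ij}(\Phi)a_\xi^ia_\eta^j .\]
Set $\alpha_\xi:=a_\xi^i\,\dif\Phi_i$. The first equation says that
$(\Phi^*\pi)^\sharp\alpha_\xi=X_\xi$. It also implies
\[\Lie_{X_\xi}\alpha_\eta-i_{X_\eta}\dif\alpha_\xi
=\big(X_\xi a_\eta^l-X_\eta a_\xi^l+\partial^l\pi_{ij}(\Phi)a_\xi^ia_\eta^j\big)\dif\Phi_l,\]
which is $\alpha_{[\xi,\eta]}$ by the second. So \eqref{eq:forms} holds for
$\Phi^*\pi$. \qed

\subsection{The proof of Theorem \ref{thm:levi}}\label{sub:moment}

\step{Step 1} There is a closed 2-form $B$ on the ball with
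$\dif\alpha_\xi=\Lie_{X_\xi}B$. Indeed, \eqref{eq:forms} gives
\[\dif\alpha_{[\xi,\eta]}=\Lie_{X_\xi}\dif\alpha_\eta-\Lie_{X_\eta}\dif\alpha_\xi .\]
This says that $\omega(\xi)|_k:=r_k^*\dif\alpha_\xi$ is a closed 1-form on $K$, with
values in the closed 2-forms on the ball. Let $b$ be its unique primitive with Haar
mean zero. For $g\in K$, the functions $k\mapsto b(gk)$ and $k\mapsto r_g^*b(k)$ are
primitives of $r_g^*\omega$ with mean zero, so they agree. Thus $b(g)=r_g^*B$ for
$B:=b(e)$, and differentiating at $e$ proves the claim.

\step{Step 2} The Hamiltonians. The forms $\alpha_\xi-i_{X_\xi}B$ are closed, so we
can define $\mu_\xi$ by
\[\dif\mu_\xi=\alpha_\xi-i_{X_\xi}B,\qquad \mu_\xi(0)=0 .\]
Then $\dif_0\mu_\xi=\xi$, and by \eqref{eq:forms},
\[\dif\mu_{[\xi,\eta]}
=\Lie_{X_\xi}\alpha_\eta-i_{X_\eta}\Lie_{X_\xi}B-i_{[X_\xi,X_\eta]}B
=\Lie_{X_\xi}\dif\mu_\eta .\]
Therefore $\mu_{[\xi,\eta]}=X_\xi\mu_\eta$, as both sides vanish at $0$.

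\step{Step 3} Moser's argument. Write $B^\flat X=i_XB$, and $B=\dif\lambda$ with
$\lambda(0)=0$. Since $\pi(0)=0$, the formula
\[\pi_t^\sharp:=\pi^\sharp\circ(\id-tB^\flat\pi^\sharp)^{-1},\qquad 0\le t\le1,\]
makes sense near $0$. These gauge transforms of $\pi$ are Poisson and satisfy
$\partial_t\pi_t+\Lie_{\pi_t^\sharp\lambda}\pi_t=0$; see
\cite[Sections 1.2 and 1.4]{AM16}. The vector field $\pi_t^\sharp\lambda$ vanishes to
second order at $0$. So its time-one flow is a change of coordinates, and it takes
$\pi$ to $\pi_1$.

Finally, $(\id-B^\flat\pi^\sharp)\alpha_\xi=\dif\mu_\xi$, and hence
$\pi_1^\sharp\dif\mu_\xi=X_\xi$. Let $\mathfrak p$ be a $K$-invariant complement of
$\kk$ in $\g$. For $\xi,\xi'\in\kk$ and $\eta\in\mathfrak p$, the bracket of $\pi_1$
satisfies
\[\{\mu_\xi,\mu_{\xi'}\}=\mu_{[\xi,\xi']},\qquad
\{\mu_\xi,\eta\}=[\xi,\eta]\in\mathfrak p .\]
So the functions $\mu_\xi$ and the linear functions in $\mathfrak p$ give the required
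coordinates. \qed

\section{Linearizing the remaining brackets}\label{sec:rest}

In Subsection \ref{sub:inv} we describe $\pi$ by three functions $a,b,c$ of three
variables. In Subsection \ref{sub:jac} we show that the Jacobi identity removes $c$,
which produces Casimir functions. In Subsection \ref{sub:end} we choose two of them
and write down the linearizing coordinates.

\subsection{The bracket in terms of invariants}\label{sub:inv}

Let $\pi$ have a zero with isotropy Lie algebra $\spl=\su\oplus i\,\su$. By Theorem
\ref{thm:levi}, there are coordinates $(x,y)\in\R^3\times\R^3$ centered there in which
\begin{equation}\label{eq:adapted}
\{x_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,y_j\}=\varepsilon_{ijk}y_k,\qquad
\{y_i,y_j\}=\varepsilon_{ijk}w_k,
\end{equation}
where $w=-x+O(|x|^2+|y|^2)$. The linear structure is the one with $w=-x$. For a
function $F$, let $DF$ be the vector with components $\{y_i,F\}$. By
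\eqref{eq:adapted},
\begin{equation}\label{eq:D}
DF=\nabla_xF\times y+\nabla_yF\times w .
\end{equation}

The Hamiltonian flows of the $x_i$ rotate $x$ and $y$ simultaneously. They preserve
$\pi$, so $w$ is $SO(3)$-equivariant. Put
\[p=|x|^2,\quad q=x\cdot y,\quad s=|y|^2,\qquad n=x\times y,\qquad
\Delta=|n|^2=ps-q^2 .\]
The image of $(p,q,s)$ is the solid cone
$\Sigma=\{p\geq0,\ s\ge0,\ \Delta\ge0\}\subset\R^3$. By Lemma \ref{lem:schwarz}, near $0$,
\[w=a\,x+b\,y+c\,n,\]
where $a,b,c$ are smooth functions of $(p,q,s)$ on a full neighborhood of $0\in\R^3$.
The linear part of $w$ gives $a(0)=-1$ and $b(0)=0$. On this neighborhood, define
\[V:=\partial_p+\tfrac12b\,\partial_q-a\,\partial_s .\]
For $F=F(p,q,s)$ we have $\nabla_xF=2F_px+F_qy$ and $\nabla_yF=F_qx+2F_sy$. So
\eqref{eq:D} becomes
\begin{equation}\label{eq:DF}
DF=2(VF)\,n+c\,(F_q\,x+2F_s\,y)\times n .
\end{equation}

\subsection{The Jacobi identity}\label{sub:jac}

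\begin{lemma}\label{lem:c}
Near the origin, $c\,n=0$. Consequently, every function $F(p,q,s)$ with $VF=0$ is a
Casimir function of $\pi$.
\end{lemma}

\begin{proof}
For a vector-valued function $v$, write $D\cdot v=\sum_i\{y_i,v_i\}$. From
\eqref{eq:adapted},
\begin{equation}\label{eq:div}
D\cdot x=D\cdot y=0,\qquad D\cdot n=2(s-x\cdot w)=2(s-ap-bq)=2V\Delta .
\end{equation}
The Jacobi identity for $y_1,y_2,y_3$ is $D\cdot w=0$. By \eqref{eq:DF} and
\eqref{eq:div}, it reads
\[0=x\cdot Da+y\cdot Db+n\cdot Dc+c\,D\cdot n=(2a_s-b_q)\,c\Delta+2V(c\Delta).\]
Choose $\delta>0$ such that this equation and the inequality $a<0$ hold on the compact
set $\Sigma_\delta=\Sigma\cap\{p+s\le\delta\}$. Start at a point of $\Sigma_\delta$
with $\Delta>0$, and follow $-V$. Both $p$ and $s$ decrease, so the curve stays in
$\Sigma_\delta$ until it meets $\Delta=0$. This happens in finite time, because $p$
decreases at unit speed. Along the curve, $c\Delta$ solves a linear homogeneous ODE
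and vanishes at the endpoint, so it vanishes at the starting point. Thus $c\Delta=0$
on $\Sigma_\delta$, which means that $c\,n=0$.

Now \eqref{eq:DF} reduces to $DF=2(VF)n$. Since $\{x_i,F\}=0$ for invariant $F$, the
second claim follows.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:end}

The linear structure has the Casimir functions $P=p-s$ and $Q=q$, and in terms of these
$\Delta=p^2-Pp-Q^2$. We will reproduce this identity for $\pi$, up to a positive factor.

\step{Step 1} Two Casimir functions. Call a function $F$ near $0\in\R^3$ a
\emph{first integral} if $VF=0$. Since $Vp=1$, each germ of a function on the plane
$p=0$ extends uniquely to a first integral. Also, $p$ and two first integrals form
coordinates in which $V=\partial/\partial p$.

As $V(0)=\partial_p+\partial_s$, the integral curve through $0$ has $s=p+O(p^2)$ and
$q=O(p^2)$, and so $\Delta=p^2+O(p^3)$ along it. The preparation theorem (Lemma
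\ref{lem:prep}), applied in these coordinates, gives a smooth function $\beta$ with
$\beta(0)=1$ and first integrals $P,P'$ such that
\[\beta^2\Delta=p^2-Pp-P' .\]
On the plane $p=0$ we have $\Delta=-q^2$, and hence $P'=(\beta q)^2$. Let $Q$ be the
first integral that equals $\beta q$ on this plane. Then $P'=Q^2$, by uniqueness, and
$Q-\beta q$ is divisible by $p$. So, for some smooth function $\alpha$,
\begin{equation}\label{eq:key}
Q=\alpha p+\beta q,\qquad \beta^2\Delta=p^2-Pp-Q^2 .
\end{equation}
Applying $V$ to the first equation at the origin gives $\alpha(0)=0$. By Lemma
\ref{lem:c}, $P$ and $Q$ are Casimir functions of $\pi$.

\step{Step 2} The coordinates. Define
\[\tilde y:=\alpha\,x+\beta\,y .\]
The map $(x,y)\mapsto(x,\tilde y)$ is tangent to the identity at $0$. Since $\alpha$
and $\beta$ are invariant, the coordinates $(x,\tilde y)$ again satisfy
\eqref{eq:adapted}, with some $\tilde w$ in place of $w$. By \eqref{eq:key},
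$x\cdot\tilde y=Q$ and
\[p\,|\tilde y|^2-Q^2=|x\times\tilde y|^2=\beta^2\Delta=p^2-Pp-Q^2 .\]
Hence $|x|^2-|\tilde y|^2=P$ where $p\neq0$, and then everywhere by continuity.

So $x\cdot\tilde y$ and $|x|^2-|\tilde y|^2$ are Casimir functions. Formula
\eqref{eq:D}, in the new coordinates, turns this into
\[x\times(\tilde w+x)=0,\qquad \tilde y\times(\tilde w+x)=0 .\]
The vectors $x$ and $\tilde y$ are independent on a dense set. Therefore
$\tilde w=-x$, and $\pi$ is linear in the coordinates $(x,\tilde y)$. \qed

\section{The Poisson cohomology of $\spl$}\label{sec:coh}

This section is not used above. We state the result in Subsection \ref{sub:stat},
reduce to invariant cochains in Subsection \ref{sub:rel}, and finish the calculation
in Subsection \ref{sub:calc}.

\subsection{The statement}\label{sub:stat}

Now $\pi$ is the linear structure on $\R^6$, given by \eqref{eq:adapted} with $w=-x$,
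and $H^\bullet$ is the cohomology of $\dif_\pi=[\pi,\cdot]$ on smooth multivector
fields. Following \cite{MZ1}, put $z=x+iy$ and
\[f:=z_1^2+z_2^2+z_3^2=(p-s)+2iq,\qquad
\CR+i\CI:=4\,\partial_{z_1}\wedge\partial_{z_2}\wedge\partial_{z_3}.\]
The real trivectors $\CR$ and $\CI$ are cocycles, being multiples of the real and
imaginary parts of the Cartan 3-form. We use $\zeta=\zeta_1+i\zeta_2$ as the coordinate
on $\C$, and identify $g\in C^\infty(\C)$ with $g\circ f$. Let $C_0^\infty(\C)$ denote
the functions flat at $0$, and define
\begin{gather*}
Y_1=-\zeta_2\partial_{\zeta_1}+(|\zeta|+\zeta_1)\partial_{\zeta_2},\qquad
Y_2=(|\zeta|-\zeta_1)\partial_{\zeta_1}-\zeta_2\partial_{\zeta_2},\\
\out:=C_0^\infty(\C)\,Y_1+C_0^\infty(\C)\,Y_2 .
\end{gather*}

\begin{theorem}[M\u{a}rcu\c{t}--Zeiser \cite{MZ1}]\label{thm:coh}
As modules over $C^\infty(\C)$:
\begin{itemize}
\item $H^0=C^\infty(\C)$ and $H^2=H^5=0$;
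\item the action on Casimir functions is an isomorphism $H^1\simeq\out$, which also
preserves Lie brackets;
\item $H^3\simeq C^\infty(\C)\oplus C^\infty(\C)/C_0^\infty(\C)$, via
$(g_1,[g_2])\mapsto[g_1\CR+g_2\CI]$;
\item $H^4\simeq H^1$, via $[X]\mapsto[X\wedge\CR]$;
\item $H^6\simeq C^\infty(\C)/C_0^\infty(\C)$, via $[g]\mapsto[g\,\CR\wedge\CI]$.
\end{itemize}
\end{theorem}

\subsection{The relative complex}\label{sub:rel}

Up to signs, the Poisson complex is the Chevalley--Eilenberg complex of $\spl$ with
coefficients in $C^\infty(\R^6)$. The cochains relative to $\kk=\su$ are the
rotation-invariant multivector fields built from the $\partial_{y_i}$ alone. They form
a subcomplex $\mathcal C^\bullet$, which is
\begin{equation}\label{eq:rel}
\I\xrightarrow{\ D\ }\E\xrightarrow{\ D\times\ }\E\xrightarrow{\ D\cdot\ }\I .
\end{equation}
Here $\I$ is the ring of invariant functions, $\E=\I x\oplus\I y\oplus\I n$ is the
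module of equivariant maps to $\R^3$, and
$(D\times v)_k=\varepsilon_{kij}\{y_i,v_j\}$. In degree 1, $v\in\E$ stands for
$\sum v_i\partial_{y_i}$. In degree 3, $F\in\I$ stands for $F\nu$, where
$\nu=\partial_{y_1}\wedge\partial_{y_2}\wedge\partial_{y_3}$.

\begin{lemma}\label{lem:HS}
$H^j=H^j(\mathcal C)\oplus H^{j-3}(\mathcal C)\wedge[\CR]$.
\end{lemma}

\begin{proof}
Filter the Poisson complex by the number of factors $\partial_{y_i}$. The associated
graded complex is that of $\kk$ with coefficients in the space $W$ of all multivector
fields built from the $\partial_{y_i}$. Its cohomology is $H^\bullet(\kk)\otimes W^K$.
Indeed, averaging over $K=SU(2)$ reduces to invariant cochains, and these involve
finitely many isotypic components of $W$. The non-trivial components are acyclic,
because the Casimir element of $\kk$ is invertible on them.

Now $W^K=\mathcal C$, and $H^\bullet(\kk)$ is spanned by $1$ and
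$\frac12\partial_{x_1}\wedge\partial_{x_2}\wedge\partial_{x_3}$, which is the leading
term of $\CR$. So the filtered chain map $(\gamma,\gamma')\mapsto\gamma+\gamma'\wedge\CR$
is a quasi-isomorphism on the graded complexes. As the filtration is finite, it is a
quasi-isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{thm:coh}}\label{sub:calc}

On $\R^3$ we use the coordinates $t=\frac12(p+s)$ and $\zeta=(p-s)+2iq$. Then
\[V=\partial_t,\qquad \Delta=t^2-\tfrac14|\zeta|^2,\qquad
\Sigma=\{t\ge\tfrac12|\zeta|\}.\]
By Lemma \ref{lem:schwarz}, $\I$ consists of the restrictions to $\Sigma$ of smooth
functions of $(t,\zeta)$. So $V:\I\to\I$ is onto, with kernel $C^\infty(\C)$.

\begin{lemma}\label{lem:div}
\begin{enumerate}
\item[(1)] Every $F\in\I$ equals $\Delta F'+tg_1+g_0$, for some $F'\in\I$ and
$g_0,g_1\in C^\infty(\C)$.
\item[(2)] For $g\in C^\infty(\C)$, the function $|\zeta|g$ is smooth if and only if
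$g$ is flat. In that case $g/(t+\frac12|\zeta|)\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Schwarz's theorem for $t\mapsto-t$ gives $F=F_0(t^2,\zeta)+tF_1(t^2,\zeta)$, with
$F_0,F_1$ smooth on $\R\times\C$. Take $g_i=F_i(\frac14|\zeta|^2,\zeta)$ and apply
Hadamard's lemma.

(2) Suppose that $|\zeta|g$ is smooth and that $g$ has a first non-zero Taylor term
$g_m$, of degree $m$. Then $|\zeta|g_m$ is a homogeneous polynomial of degree $m+1$
with parity $(-1)^m$, which is impossible. Conversely, let $g$ be flat. On bounded
subsets of $\R^6$, the derivatives of $g\circ f$ are $O(|f|^N)$ for all $N$, while those
of $1/(t+\frac12|f|)$ are bounded by powers of $1/|f|$. So their product extends
smoothly by zero across $f=0$. The same reasoning applies to $|\zeta|g$ on $\C$.
\end{proof}

For $v=\alpha x+\beta y$ with $\alpha,\beta\in\I$, we have
\[\binom{v\cdot x}{v\cdot y}=(t+Z)\binom{\alpha}{\beta},\qquad
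Z:=\frac12\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2&-\zeta_1\end{pmatrix},\qquad
(t+Z)(t-Z)=\Delta .\]
From \eqref{eq:DF}, \eqref{eq:div} and the relations $D\times x=2y$ and
$D\times y=-2x$, we get
\begin{gather*}
DF=2(VF)n,\qquad D\times v=2V(v\cdot x)\,y-2V(v\cdot y)\,x,\\
D\cdot(v+\gamma n)=2V(\gamma\Delta).
\end{gather*}
In particular, $D$ maps $\I$ onto $\I n$, and so $D\times$ vanishes on $\I n$. We now
compute the cohomology of \eqref{eq:rel}.

\step{Degree 0} The kernel of $D$ is $\ker V=C^\infty(\C)$.

\step{Degree 1} The cohomology consists of those $v=\alpha x+\beta y$ for which
$g:=(v\cdot x,v\cdot y)$ lies in $C^\infty(\C)^2$, and $g$ determines $v$. Restricting
$(t-Z)g=\Delta\,(\alpha,\beta)$ to the boundary of $\Sigma$ gives
\begin{equation}\label{eq:eigen}
2Zg=|\zeta|g .
\end{equation}
Conversely, a smooth solution $g$ of \eqref{eq:eigen} is flat by Lemma
\ref{lem:div}(2), and it arises from $(\alpha,\beta)=g/(t+\frac12|\zeta|)$. The
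projection onto the eigenspace \eqref{eq:eigen} is $(|\zeta|+2Z)/(2|\zeta|)$. So the
solutions are the combinations, with flat coefficients, of the columns
$(|\zeta|+\zeta_1,\zeta_2)$ and $(\zeta_2,|\zeta|-\zeta_1)$.

The vector field $\sum v_i\partial_{y_i}$ acts on $C^\infty(\C)$ as
$2(-g_2\partial_{\zeta_1}+g_1\partial_{\zeta_2})$. This sends the two columns to $2Y_1$
and $-2Y_2$. Hence $H^1(\mathcal C)\simeq\out$, and the action on functions preserves
Lie brackets.

\step{Degree 2} If $V(\gamma\Delta)=0$, then $\gamma\Delta$ is independent of $t$ and
vanishes on the boundary of $\Sigma$, so $\gamma=0$. The cocycles are therefore
$\I x\oplus\I y$. By Lemma \ref{lem:div}(1), every $T\in\I^2$ has the form
\[T=\Delta T'+tg_1+g_0=(t+Z)\big((t-Z)T'+g_1\big)+(g_0-Zg_1),\]
where the last term is independent of $t$. As $V$ is onto, so is
$V\circ(t+Z):\I^2\to\I^2$. Thus $D\times$ maps onto $\I x\oplus\I y$, and
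$H^2(\mathcal C)=0$.

\step{Degree 3} We have $H^3(\mathcal C)=\I/V(\Delta\I)$. By Lemma \ref{lem:div}(1)
and the surjectivity of $V$, each class is represented by some
$g=V(tg)\in C^\infty(\C)$. This class vanishes if and only if $tg-g_0\in\Delta\I$ for
some $g_0\in C^\infty(\C)$. If so, then $g_0=\frac12|\zeta|g$ by restriction to the
boundary, and $g$ is flat. Conversely, for flat $g$,
\[tg-\tfrac12|\zeta|g=\Delta\,\frac{g}{t+\frac12|\zeta|}\in\Delta\I .\]
Hence $H^3(\mathcal C)\simeq C^\infty(\C)/C^\infty_0(\C)$, generated by $[\nu]$.

\smallskip
Finally, the structure constants give
$\dif_\pi\big(\sum_i\partial_{x_i}\wedge\partial_{y_i}\big)=\pm(4\nu-2\CI)$. So
$[\CI]=2[\nu]$, and the theorem follows from Lemma \ref{lem:HS}. \qed

\appendix
\section{Two classical facts about smooth functions}\label{app}

Schwarz's theorem \cite{Sch75} concerns a linear action of a compact Lie group whose
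invariant polynomials are generated by $\rho_1,\dots,\rho_m$. It says that every smooth
invariant function equals $F(\rho_1,\dots,\rho_m)$ for some $F\in C^\infty(\R^m)$. We
use the following consequence. It also applies to germs at $0$, after multiplying by an
invariant cut-off function.

\begin{lemma}\label{lem:schwarz}
Every smooth $SO(3)$-invariant function of $(x,y)\in\R^3\times\R^3$ is a smooth function
of $(p,q,s)$. Every smooth equivariant map $w:\R^3\times\R^3\to\R^3$ equals
$ax+by+c\,x\times y$, with $a,b,c$ smooth functions of $(p,q,s)$.
\end{lemma}

\begin{proof}
The $SO(3)$-invariant polynomials of several vectors are generated by inner products and
determinants \cite{Wey46}. This gives the first claim. It also shows that, with a third
vector $v$,
\[w(x,y)\cdot v=F\big(p,q,s,\ x\cdot v,\ y\cdot v,\ (x\times y)\cdot v,\ |v|^2\big)\]
for a smooth $F$. Differentiating in $v$ at $v=0$ gives the second claim.
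\end{proof}

We need Malgrange's preparation theorem only in degree two; see
\cite[Theorem 7.5.5]{Hor90}.

\begin{lemma}\label{lem:prep}
Let $F(p,\lambda)$ be a smooth real function near $0\in\R\times\R^m$, with
$F(p,0)=p^2+O(p^3)$. Then there are smooth real germs $E(p,\lambda)$, $P(\lambda)$ and
$P'(\lambda)$ such that $E(0,0)=1$ and $EF=p^2-Pp-P'$.
\end{lemma}

In Subsection \ref{sub:end} this is applied to $F=\Delta$, with $\beta=\sqrt E$.

\end{document}
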